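\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\def\IE{{\mathbb E}}
\def\IP{{\mathbb P}}
\def\IR{{\mathbb R}}
\def\IZ{{\mathbb Z}}
\def\cA{{\cal A}}
\def\cD{{\cal D}}
\def\cE{{\cal E}}
\def\cF{{\cal F}}
\def\cH{{\cal H}}
\def\cP{{\cal P}}
\def\cT{{\cal T}}
\def\cV{{\cal V}}
\def\ve{\varepsilon}
\def\wt{\widetilde}
\def\ov{\overline}
\def\n{\noindent}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\bf LARGE DEVIATIONS AND CONDENSATION FOR NONLINEAR\\ OCCUPATION TIME PROFILES OF RANDOM INTERLACEMENTS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a large deviation principle for the profile, in a large box of $\IZ^d$, $d\ge3$, of a local function of the occupation times of random interlacements. The function is only assumed to be measurable, locally bounded, and asymptotically homogeneous of some degree $p>0$. The principle holds for every $p$ and at every speed. Its rate function adds to a Dirichlet integral a cost for atoms, given by a variational problem on the lattice. At the critical degree $p=d/(d-2)$ both terms are present at speed $N^{d-2}$. As an application, we show that a small excess of the critical power of the occupation times spreads over the box, whereas a large excess condenses at one point.
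\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The occupation times of random interlacements on $\IZ^d$, $d\ge3$, form a stationary field whose density in a box of size $N$ can be changed at an exponential cost of order $N^{d-2}$. Li and Sznitman \cite{LS} identified this cost through a large deviation principle for the density profile. Their theorem concerns linear observables. A nonlinear observable, such as the sum of the $p$-th powers of the occupation times, has a second way to deviate: one trajectory may linger around a single site. An excess of order $N^d$ then costs about $N^{d/p}$, so the two mechanisms are in balance when $p$ equals
\[
p_*=\frac d{d-2}.
\]
In this article we prove a large deviation principle that accounts for both mechanisms, for every exponent and at every speed.

\medskip
To state the results, fix $u>0$ and a closed box $B\subseteq\IR^d$ (a product of non-degenerate compact intervals), and set $B_N=(NB)\cap\IZ^d$. Let $L_{x,v}$ be the occupation time at $x$ of continuous time random interlacements at level $v$, normalized so that $\IE[L_{x,v}]=v$, and write $L_x=L_{x,u}$. Spaces of measures on $B$ carry the weak topology generated by $C(B)$. For $\varphi$ in the homogeneous Sobolev space $\dot H^1=\dot H^1(\IR^d)$ and $f:\IZ^d\to\IR$, put
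\begin{equation}\label{0.1}
\cD(\varphi)=\frac1{2d}\int_{\IR^d}|\nabla\varphi|^2dz,\qquad \cE(f)=\frac1{2d}\sum_{{\rm edges}\ \{x,y\}}(f(x)-f(y))^2 .
\end{equation}
Theorem 5.8 of \cite{LS} states that $N^{-d}\sum_{x\in B_N}L_x\delta_{x/N}$ satisfies a large deviation principle at speed $N^{d-2}$. The rate function is infinite unless the measure has a density $h$, in which case it equals
\begin{equation}\label{0.2}
I(h)=\inf\{\cD(\varphi);\ \varphi\in\dot H^1,\ (\sqrt u+\varphi)^2=h\ \mbox{a.e.\ on }B\}.
\end{equation}
This is the function $\frac1dI_u$ of \cite{LS}, as one sees by replacing $\varphi$ with $|\sqrt u+\varphi|-\sqrt u$ and cutting off at infinity.

\medskip
The new phenomenon is most visible at the critical power. Let $\theta_p(v)=\IE[L_{0,v}^p]$, and for $p\ge p_*$ let
\begin{equation}\label{0.3}
\kappa_p=\inf\Big\{\cE(f);\ f\mbox{ finitely supported},\ \sum_x|f(x)|^{2p}=1\Big\}
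\end{equation}
be the best constant in the lattice Sobolev inequality. Theorem \ref{t5.1} shows that for $p=p_*$ the measures $N^{-d}\sum_{x\in B_N}L_x^p\,\delta_{x/N}$ satisfy a large deviation principle at speed $N^{d-2}$ with the good rate function
\begin{equation}\label{0.4}
J_*(\mu)=I(\theta_p^{-1}\circ h)+\kappa_p\sum_iy_i^{(d-2)/d},\qquad\mbox{if }\ \mu=h\,dz+\sum_iy_i\delta_{z_i}.
\end{equation}
Here the $z_i$ are distinct, and $J_*(\mu)=\infty$ if $\mu$ is not of this form.

\medskip
This is one case of the following general statement. Let $K\ni0$ be a finite subset of $\IZ^d$. For a field $\ell$ on $\IZ^d$ write $\tau_x\ell=(\ell_{x+y})_{y\in K}$. We consider $p>0$ and a locally bounded Borel function $F:[0,\infty)^K\to\IR^m$ such that
\begin{equation}\label{0.5}
\begin{array}{l}
F(\ell)=F_\infty(\ell)+o(|\ell|^p)\ \mbox{ as }|\ell|\to\infty,\ \mbox{ where}\\[0.5ex]
F_\infty\mbox{ is continuous and }F_\infty(\lambda\ell)=\lambda^pF_\infty(\ell)\mbox{ for }\lambda\ge0 .
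\end{array}
\end{equation}
The case $F_\infty=0$ is allowed, so all bounded Borel functions qualify. Set $\theta(v)=\IE[F(\tau_0L_{\cdot,v})]$. We take {\it any} speed $s_N\to\infty$ and {\it any} normalization $b_N>0$ for which the following limits exist:
\begin{equation}\label{0.6}
a_N=\Big(\frac{s_N}{N^{d-2}}\Big)^{1/2}\to a\in[0,\infty],\qquad \frac{w_N}{b_N}\to\alpha\in[0,\infty),\qquad \frac{s_N^p}{b_N}\to\beta\in[0,\infty),
\end{equation}
where $w_N=a_NN^d$ if $a<\infty$, and $w_N=a_N^{2p}N^d$ if $a=\infty$. The numbers $w_N$ and $s_N^p$ are the sizes of the deviations that the two mechanisms produce at cost $s_N$. Our object is the profile
\begin{equation}\label{0.7}
\mu_N=\frac1{b_N}\sum_{x\in B_N}\big(F(\tau_xL)-\theta(u)\big)\,\delta_{x/N}.
\end{equation}
The response to a macroscopic change of density is described by the function of $t\in\IR$
\begin{equation}\label{0.8}
\Theta_a(t)=\begin{cases}2\sqrt u\,\theta'(u)\,t,&a=0,\\ a^{-1}\big(\theta((\sqrt u+at)^2)-\theta(u)\big),&0<a<\infty,\\ F_\infty(1,\dots,1)\,|t|^{2p},&a=\infty.\end{cases}
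\end{equation}
For $z\in B$, let $T_z$ be the set of $x\in\IZ^d$ with $z+\ve x\in B$ for small $\ve>0$. Thus $T_z=\IZ^d$ in the interior of $B$. When $p\ge p_*$, the cost of an atom of mass $y\in\IR^m$ at $z$ is
\begin{equation}\label{0.9}
\kappa(z,y)=\sup_{\delta>0}\ \inf\Big\{\cE(f);\ f\mbox{ finitely supported},\ \Big|\sum_{x\in T_z}F_\infty(\tau_xf^2)-y\Big|<\delta\Big\}.
\end{equation}
We set $\Phi(\nu)=\sum_z\kappa(z,\nu(\{z\}))$ for a purely atomic $\IR^m$-valued measure $\nu$ on $B$, and $\Phi(\nu)=\infty$ for other $\nu$. When $p<p_*$, we set $\Phi(0)=0$ and $\Phi=\infty$ elsewhere. Our main result, Theorem \ref{t4.6}, is that
\begin{equation}\label{0.10}
\begin{array}{l}
\mbox{$\mu_N$ satisfies a large deviation principle at speed $s_N$ with the good rate function}\\[1ex]
J(\mu)=\inf\big\{\cD(\varphi)+\Phi(\nu);\ \varphi\in\dot H^1,\ \mu=\alpha\,\Theta_a(\varphi)\,dz+\beta\,\nu\ \mbox{ on }B\big\}.
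\end{array}
\end{equation}

Up to passing to subsequences, every $b_N\gg N^{(d+2)/2}$ occurs in (\ref{0.6}) with $(\alpha,\beta)\neq(0,0)$. Since $N^{(d+2)/2}$ is the size of the typical fluctuations of $\sum_{x\in B_N}L_x$, this covers the entire range of moderate, large and very large deviations. The speeds are, up to constants, as follows.
\begin{center}
\begin{tabular}{c|ccc}
&$N^{(d+2)/2}\ll b_N\ll N^d$&$b_N\asymp N^d$&$b_N\gg N^d$\\ \hline
$p<p_*$&$b_N^2/N^{d+2}$&$N^{d-2}$&$N^{d-2}(b_N/N^d)^{1/p}$\\
$p=p_*$&$b_N^2/N^{d+2}$&$N^{d-2}$&$b_N^{1/p}$\\
$p>p_*$&$\min\{b_N^2/N^{d+2},\,b_N^{1/p}\}$&$N^{d/p}$&$b_N^{1/p}$
\end{tabular}
\end{center}
Both terms of $J$ are present when $p=p_*$ and $b_N$ is at least of order $N^d$, and also when $p>p_*$ and $b_N\asymp N^{(d+2)p/(2p-1)}$.

As an application, Theorem \ref{t5.2} exhibits a condensation transition at $p=p_*$. Given an excess $yN^d$ of $\sum_{x\in B_N}L_x^p$, the limiting profiles have no atom when $y$ is small. When $y$ is large, they have a single atom, which carries almost all of the excess. Corollary \ref{c5.3} gives further tail asymptotics for these sums.

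\medskip
The theorem of \cite{LS} is the case $F(\ell)=\ell_0$, $s_N=N^{d-2}$ of (\ref{0.10}). The closest later work is by Sznitman \cite{S23}, who found the exact rate, at speed $N^{d-2}$, of an excess of the average of a bounded non-decreasing local function. Chiarini and Nitzschner \cite{CN} proved the matching lower bound for the simple random walk, and Li and Zhuang \cite{LZ} studied deviations of the capacity and of intersections of interlacements. For the Gaussian free field at speed $N^{d-2}$, see \cite{BD}. The exponent $p_*$ and lattice variational problems are known from the upper tails of intersection local times of random walks; see \cite{A,CM} for the supercritical case. In the critical case, Castell \cite{C} obtained the lattice Sobolev constant for deviations much larger than the mean, and non-matching bounds for deviations of the order of the mean. Those results concern one scalar quantity. We are not aware of an earlier large deviation principle for interlacement profiles of critical or supercritical growth, or for nonlinear profiles at speeds other than $N^{d-2}$.

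\medskip
The convexity and sub-additivity used in \cite{LS} are not available here; for instance, $J_*$ is strictly concave in the masses of the atoms. Our proof has two main parts. First, we show that a bounded local function can be replaced by a function of the local density, with an error that is negligible even on moderate scales. We do this by conditioning on the endpoints of excursions, an idea related to the decompositions in \cite{BBH} and \cite{S23}.

Second, the isomorphism theorem of \cite{S12b} and Borell's inequality \cite{B} show that, outside an event of probability $2e^{-r}$, the field $\sqrt L$ is close to $|\sqrt u+f|$ for some $f$ with $\cE(f)\le r$. The concentration-compactness method of Lions \cite{Lions} and Brezis--Lieb \cite{BL} splits $f$ into a macroscopic part and atoms, whose costs add up. Combining an isomorphism theorem with Gaussian concentration goes back at least to \cite{C}, the isoperimetric approach to Gaussian large deviations is described in \cite{Led}, and a Gaussian route to the linear case is suggested in \cite{LS}. For the lower bound we create atoms by inserting confined trajectories, using the Donsker--Varadhan change of measure as in \cite{Li,CN}. At one point we use the lower bound of \cite{LS}.

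\medskip
Section 1 gathers the tools. Section 2 proves the replacement estimate. Section 3 describes the configurations that can be reached at a given cost. Section 4 derives the lower bound, the upper bound and (\ref{0.10}). Section 5 treats powers of the occupation times.

Positive constants $c,C$ may change from line to line. They may depend on $d,u,B,K,F$ and on the sequences in (\ref{0.6}), but never on $N$.

\section{Some useful facts}

Let $P_x$ be the law of the simple random walk $(X_t)$ with jump rate $1$ and generator $\Delta$. We write $g$ for its Green function, $G$ for the Green operator, and $g_U$ for the Green function killed outside $U$. The equilibrium measure of a finite set $A$ is $e_A$, and ${\rm cap}(A)$ is its mass. Sup-norm balls of $\IZ^d$ are denoted by $B(x,R)$, and $|\ell|$ is the sup-norm on $\IR^K$. We fix a box $\Lambda_N=B(0,CN)$ that contains $B_N+K$ for all $N$.

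We use the following facts from Sections 1.5 and 1.7 of \cite{Law}. As $|x-y|\to\infty$, $g(x,y)\sim\hat g(x-y)$, where $\hat g$ is the Green function of $\frac1{2d}\sum_i\partial_i^2$ on $\IR^d$. Positive harmonic functions satisfy the Harnack inequality. If $h>0$ is harmonic in $B(0,3R-1)$ and $R\ge2$, then
\begin{equation}\label{1.1}
|h(x)-h(x')|\le C|x-x'|R^{-1}h(x),\qquad x,x'\in B(0,2R).
\end{equation}
Let $\cH$ be the completion of the finitely supported functions for $\cE$. For $f\in\cH$, $V$ finitely supported and $p\ge p_*$, Cauchy--Schwarz and the lattice Sobolev inequality give
\begin{equation}\label{1.2}
\langle V,f\rangle^2\le\langle V,GV\rangle\,\cE(f),\qquad \sum_x|f(x)|^{2p}\le C\,\cE(f)^p .
\end{equation}
In particular, $\kappa(z,y)\ge c|y|^{1/p}$ when $p\ge p_*$.

\medskip
The trajectories of the interlacement at level $v$ that meet a finite set $A$, observed from their entrance in $A$, form a Poisson process of intensity $vP_{e_A}$; see \cite{S10,S12b}. Hence $\tau_0L_{\cdot,v}$ is compound Poisson with L\'evy measure $v\mathfrak n$, where $\mathfrak n$ is the image of $P_{e_K}$ under the occupation field on $K$. The finite measure $\mathfrak n$ has exponential tails. For a Borel function $\Psi$ of polynomial growth, $\theta_\Psi(v)=\IE[\Psi(\tau_0L_{\cdot,v})]$ is therefore smooth, with
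\begin{equation}\label{1.3}
\theta_\Psi'(v)=\int\IE\big[\Psi(\tau_0L_{\cdot,v}+\ell)-\Psi(\tau_0L_{\cdot,v})\big]\,\mathfrak n(d\ell).
\end{equation}
If $|\Psi|\le1$, then $|\theta_\Psi'|+|\theta_\Psi''|\le C$. For the truncation $F^M=F\,1\{|\ell|\le M\}$ and $\theta^M=\theta_{F^M}$, we have $\theta^M\to\theta$ pointwise as $M\to\infty$, and
\begin{equation}\label{1.4}
|\theta^M(v)|\le C(1+v^p),\qquad|\theta^M(u)-\theta(u)|+|(\theta^M)'(u)-\theta'(u)|\le Ce^{-cM}.
\end{equation}
By Theorem 2.1 of \cite{S12a}, if $V$ is finitely supported and $\|G|V|\|_\infty<1$, then
\begin{equation}\label{1.5}
\log\IE[e^{\langle V,L\rangle}]=u\sum_{j\ge0}\langle V,(GV)^j1\rangle .
\end{equation}

Let $\xi,\xi'$ be centered Gaussian fields with covariance $g/2$, with $\xi'$ independent of $L$. The isomorphism theorem of \cite{S12b} states that
\begin{equation}\label{1.6}
(L_x+\xi_x'^2)_{x\in\IZ^d}\ \mbox{ has the law of }\ ((\sqrt u+\xi_x)^2)_{x\in\IZ^d}.
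\end{equation}
The squared Cameron--Martin norm of $\xi$ is $2\cE$. So Borell's inequality \cite{B} says that, if $\cT\subseteq\IR^{\Lambda_N}$ is compact and $\IP[\xi\in\cT]\ge\frac12$, then
\begin{equation}\label{1.7}
\IP\big[\xi\notin\cT+\{f;\ f\in\cH,\ \cE(f)\le r\}\big]\le e^{-r},\qquad r\ge0,
\end{equation}
where all fields are restricted to $\Lambda_N$.

\medskip
We say that $Z\ge0$ has {\it exponential tails at scale} $r$ if $\IE[e^{cZ/r}]\le2$. By Khasminskii's lemma, this holds for an occupation time or a number of visits of a Markov chain whose mean is at most $r\ge1$ from every starting point. We also recall that, for $k\ge1$,
\begin{equation}\label{1.8}
\IE[e^{\lambda Z}]\le e^{\lambda^2r^2}\ \mbox{ for all }|\lambda|\le1/r'\quad\mbox{implies}\quad\|Z\|_{L^k}\le C(r\sqrt k+r'k).
\end{equation}
In particular, let $Z$ be a compound Poisson variable with at most $n$ jumps on average, whose absolute values have exponential tails at scale $r$. Then
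\begin{equation}\label{1.9}
\|Z-\IE Z\|_{L^k}\le Cr(\sqrt{kn}+k).
\end{equation}

\begin{lemma}\label{l1.1}
For $\ve>0$ there is $C_\ve$ such that, for $\ell,\ell'\in[0,\infty)^K$,
\begin{equation}\label{1.10}
|F(\ell)-F_\infty(\ell')|\le\ve|\ell'|^p+C_\ve\big(1+|\sqrt\ell-\sqrt{\ell'}|^{2p}\big).
\end{equation}
The same bound holds with $F_\infty(\ell)$ in place of $F(\ell)$, and then the term $1$ can be omitted. Moreover, in (\ref{0.6}),
\begin{equation}\label{1.11}
\beta=0\ \mbox{ if }p<p_*,\qquad w_N\log^CN=o(s_N^p)\ \mbox{ and }\ \alpha=0\ \mbox{ if }p>p_*\mbox{ and }a>0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $|\ell'|\ge1/\delta$ and $|\sqrt\ell-\sqrt{\ell'}|\le\delta|\ell'|^{1/2}$, with $\delta=\delta(\ve)$ small. Then the left side of (\ref{1.10}) is at most $\ve|\ell'|^p$, by (\ref{0.5}) and uniform continuity. Otherwise, $1+|\ell|^p+|\ell'|^p$ is bounded by the last term of (\ref{1.10}). The variant for $F_\infty$ follows by scaling. For $a>0$ we have $s_N^p/w_N\asymp N^{p(d-2)-d}$. For $a=0$ we have $s_N^{p_*}=a_N^{2p_*}N^d=o(w_N)$. This gives (\ref{1.11}).
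\end{proof}

Finally, note that for each $z\in B$ there are sites $x_N(z)$, at bounded distance from $Nz$, such that for large $N$
\begin{equation}\label{1.12}
\mbox{$B_N$ and $x_N(z)+T_z$ agree within distance $c(z)N$ of $Nz$.}
\end{equation}

\section{Replacing bounded local functions by the local density}

In this section $a<\infty$. Let $\cP_n$ be the partition of $B$ into $n^d$ congruent boxes, with common faces assigned in some fixed way. The traces on $\IZ^d$ of the $N$-fold dilations of these boxes are called {\it $n$-blocks}. We write $\ov L^{\,n}_x$ for the average of $L$ over the $n^2$-block containing $x$.

\begin{proposition}\label{p2.1}
Let $A\ge1$ and $k=As_N$. There is $C=C(A)$ such that the following bounds hold for all Borel $\Psi:[0,\infty)^K\to[-1,1]$ and all $V:B_N\to[-1,1]$. If $a=0$ and $N$ is large, then
\begin{equation}\label{2.1}
\Big\|\sum_{x\in B_N}V_x\big(\Psi(\tau_xL)-\theta_\Psi(u)-\theta_\Psi'(u)(L_x-u)\big)\Big\|_{L^k}\le C\,a_N^{1+1/d^2}N^d .
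\end{equation}
If $0<a<\infty$, $n\ge1$ and $N\ge N_0(n)$, then
\begin{equation}\label{2.2}
\Big\|\sum_{x\in B_N}V_x\big(\Psi(\tau_xL)-\theta_\Psi(\ov L^{\,n}_x)\big)\Big\|_{L^k}\le C\,\frac{N^d}n .
\end{equation}
The thresholds on $N$ do not depend on $\Psi$ or $V$.
\end{proposition}

\begin{proof}
When $a=0$ we take $n=\lceil a_N^{-1/d^2}\rceil$. Since $a_N^2\ge N^{2-d}$ for large $N$, we have $N/n\to\infty$ in both cases. Choose an integer $R\asymp N/n$ such that each $n$-block $Q$ lies in a ball $B(x_Q,R)$. Set $A_Q=B(x_Q,3R)$ and $U_Q=B(x_Q,6R)$. Split the $n$-blocks into at most $C$ classes so that, within a class, the sets $B(x_Q,6R+1)$ are disjoint.

Fix a class. A {\it $Q$-excursion} runs from an entrance in $A_Q$ to the next exit from $U_Q$. Consider the trajectories that meet the union of the $A_Q$ in the class. Let $\cF$ be the $\sigma$-algebra generated by their number and by the successive endpoints $(y,z)$ of their excursions. By the strong Markov property, the excursions are independent given $\cF$. Each is a walk from $y$ conditioned to leave $U=U_Q$ at $z$. With $\omega(x,z)$ the probability of leaving $U$ at $z$ when starting from $x$, its mean time at $x$ is
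\begin{equation}\label{2.3}
t_x(y,z)=g_U(y,x)\,\frac{\omega(x,z)}{\omega(y,z)}\le Cg(y,x),\qquad x,y\in A_Q,
\end{equation}
by the Harnack inequality. For $x\in B_N$, let $\cF_x$ be the $\sigma$-algebra of the class of the block $Q$ containing $x$, and put
\[
h_x=\IE[L_x|\cF_x]=\sum_{Q\text{-excursions}}t_x(y,z).
\]

\medskip\n{\it Step 1: concentration given the endpoints.} We claim that
\begin{equation}\label{2.4}
\Big\|\sum_{x\in B_N}V_x\big(\Psi(\tau_xL)-\IE[\Psi(\tau_xL)|\cF_x]\big)\Big\|_{L^k}+\Big\|\sum_{x\in B_N}V_x(L_x-h_x)\Big\|_{L^k}\le C\,\frac{a_NN^d}n .
\end{equation}
Let $Z$ be the contribution of one class to either sum. For a $Q$-excursion $w$, let $\sigma(w)$ be its time in $A_Q$ plus its number of steps in $A_Q$. By (\ref{2.3}), $\sigma(w)$ has exponential tails at scale $R^2$ given $\cF$. Replacing $w$ by an excursion $w'$ with the same endpoints changes $Z$ by at most $C(\sigma(w)+\sigma(w'))$.

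Reveal the excursions one at a time, given $\cF$. The martingale increment due to $w$ is bounded by $C(\sigma(w)+R^2)$. If ${\cal N}$ is the total number of excursions in the class, we obtain
\[
\IE[e^{\lambda Z}|\cF]\le\exp\{C\lambda^2R^4{\cal N}\},\qquad|\lambda|\le c/R^2.
\]
From any starting point $y$, the mean number of excursions of a walk is at most $C\sum_Q(1+|y-x_Q|/R)^{2-d}\le Cn^2$. So ${\cal N}$ is compound Poisson, with at most $CN^{d-2}$ jumps on average and with exponential tails at scale $n^2$ for the jumps. Hence $\log\IE[e^{\lambda'{\cal N}}]\le C\lambda'n^2N^{d-2}$ for $0\le\lambda'\le c/n^2$, and
\[
\log\IE[e^{\lambda Z}]\le C\lambda^2N^{d+2}/n^2,\qquad|\lambda|\le cn/N^2.
\]
By (\ref{1.8}), $\|Z\|_{L^k}\le Cn^{-1}(\sqrt{kN^{d+2}}+kN^2)$. As $k=Aa_N^2N^{d-2}$ and $a_N$ is bounded, (\ref{2.4}) follows.

\medskip\n{\it Step 2: the conditional law near a site.} Fix $x\in Q$, and let $i,j$ range over $K_x=x+K$. Consider the finite nearest neighbor paths from $i$ to $j$. Give such a path the weight $(2d)^{-{\rm length}}$, and give each of its visits an independent exponential duration. Let $\mathfrak q_{ij}$ be the image of this measure under the occupation field on $K_x$, and define $\mathfrak q^U_{ij}$ similarly using only paths in $U$. Their masses are $g(i,j)$ and $g_U(i,j)$, so $\mathfrak q_{ij}-\mathfrak q_{ij}^U$ is a positive measure of mass $O(R^{2-d})$. Decomposing at the last visit to $K_x$ gives
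\[
\mathfrak n=\sum_{i,j}e_{K_x}(i)\,e_{K_x}(j)\,\mathfrak q_{ij}.
\]

Let $P^{\rm in}_y(i)$ be the probability, starting from $y$, of entering $K_x$ at $i$ before leaving $U$. Let $P^{\rm out}_z(j)$ be the probability, starting from $j$, of leaving $U$ at $z$ with no return to $K_x$. Set $e^U(j)=\sum_zP^{\rm out}_z(j)$, so that $e^U=e_{K_x}+O(R^{2-d})$. First entrance and last exit decompositions give
\begin{equation}\label{2.5}
\begin{split}
&\sum_iP^{\rm in}_y(i)g_U(i,j)=g_U(y,j),\qquad\sum_jg_U(i,j)P^{\rm out}_z(j)=\omega(i,z),\\
&\sum_jg_U(i,j)e^U(j)=1 .
\end{split}
\end{equation}
The symmetric matrix $(g_U(i,j))$ is within $O(R^{2-d})$ of the invertible matrix $(g(i,j))$, so its inverse is bounded. Applying (\ref{1.1}) to $g_U(y,\cdot)$ and $\omega(\cdot,z)$, we find
\[
P^{\rm in}_y=g_U(y,x)\big(e^U+O(R^{-1})\big),\qquad P^{\rm out}_z=\omega(x,z)\big(e^U+O(R^{-1})\big).
\]
Restricted to the event that it meets $K_x$, the occupation field on $K_x$ of an excursion from $y$ to $z$ thus has law $\sum_{i,j}c_{ij}(y,z)\,\mathfrak q^U_{ij}$, where
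\begin{equation}\label{2.6}
c_{ij}(y,z)=\frac{P^{\rm in}_y(i)P^{\rm out}_z(j)}{\omega(y,z)}=t_x(y,z)\big(e^U(i)e^U(j)+O(R^{-1})\big).
\end{equation}
Also $t_x(y,z)\le CR^{2-d}$, since $y$ lies on the boundary of $A_Q$. Define
\[
Y_{ij}=\sum_{Q\text{-excursions}}\big(c_{ij}(y,z)-t_x(y,z)e^U(i)e^U(j)\big).
\]
The terms of this sum are $O(R^{1-d})$, and $Y_{ij}$ is centered. Indeed, averaging over the exit points gives
\[
\IE Y_{ij}=\Big(\IE\sum P^{\rm in}_y(i)-u\,e^U(i)\Big)e^U(j).
\]
Since $\IE\sum g_U(y,j)=\IE L_j=u$ for all $j$, the first and last identities in (\ref{2.5}) show that the bracket vanishes.

On average at most $CR^{d-2}$ trajectories meet $A_Q$, and the number of $Q$-excursions of each has exponential tails at scale $1$. Since $k/R^{d-2}\le Ca_N^2n^{d-2}$, (\ref{1.9}) yields
\begin{equation}\label{2.7}
\|h_x-u\|_{L^{2k}}\le Ca_Nn^{d-2},\qquad\|Y_{ij}\|_{L^k}\le Ca_Nn^{d-1}/N.
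\end{equation}

Given $\cF_x$, the vector $\tau_xL$ is a sum of independent vectors, each non-zero with probability at most $Ct_x(y,z)\le CR^{2-d}$. Couple each of these Bernoulli events with a Poisson variable of the same mean. The total variation error is at most the sum of the squared probabilities, hence at most $CR^{2-d}h_x$. The resulting compound Poisson law has L\'evy measure
\[
\sum_{i,j}\big(h_xe^U(i)e^U(j)+Y_{ij}\big)\,\mathfrak q^U_{ij},
\]
which is within $C(R^{2-d}h_x+\sum_{i,j}|Y_{ij}|)$ of $h_x\mathfrak n$ in total variation. The distance between two compound Poisson laws is bounded by that between their L\'evy measures. So (\ref{2.7}) gives
\begin{equation}\label{2.8}
\big\|\IE[\Psi(\tau_xL)|\cF_x]-\theta_\Psi(h_x)\big\|_{L^k}\le C\big(n^{2d-4}N^{2-d}+a_Nn^{d-1}/N\big).
\end{equation}

\medskip\n{\it Step 3: conclusion.} Suppose $a=0$. By Taylor's formula and (\ref{2.7}),
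\[
\|\theta_\Psi(h_x)-\theta_\Psi(u)-\theta_\Psi'(u)(h_x-u)\|_{L^k}\le Ca_N^2n^{2d-4}.
\]
Together with (\ref{2.4}), (\ref{2.8}) and $N^{2-d}\le a_N^2$, this bounds the left side of (\ref{2.1}) by
\[
Ca_NN^d\big(n^{-1}+a_Nn^{2d-4}+a_N^{2/(d-2)}n^{d-1}\big).
\]
With our choice of $n$, this proves (\ref{2.1}).

Suppose $a>0$, so that $n$ is fixed and (\ref{2.8}) tends to $0$. Since $\theta_\Psi$ is Lipschitz, it remains to show that $\|\sum_x|h_x-\ov L^{\,n}_x|\|_{L^k}\le CN^d/n$. Let $\ov h_x$ be the average of $h$ over the $n^2$-block of $x$. By (\ref{1.1}) and (\ref{2.3}),
\[
\sum_x|h_x-\ov h_x|\le\frac Cn\sum_xh_x.
\]
We have $\|\sum_xL_x\|_{L^k}\le CN^d$ by (\ref{1.9}), hence $\|\sum_xh_x\|_{L^k}\le CN^d$ by (\ref{2.4}). Finally, $\sum_x|\ov h_x-\ov L^{\,n}_x|$ is the maximum of $\sum_xV_x(L_x-h_x)$ over the $2^{n^{2d}}$ sign functions $V$ that are constant on $n^2$-blocks. By (\ref{2.4}), its $L^k$-norm is at most $2^{n^{2d}/k}CN^d/n$. As $k\to\infty$, (\ref{2.2}) follows.
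\end{proof}

\section{The configurations that can be reached at a given cost}

This section contains the key step. We follow, together with $\mu_N$, the linear profile
\begin{equation}\label{3.1}
\pi_N=\frac1{w_N'}\sum_{x\in B_N}(L_x-u)\,\delta_{x/N},
\end{equation}
where $w_N'=a_NN^d$ if $a<\infty$, and $w_N'=a_N^2N^d$ if $a=\infty$. Set $\Pi_a(t)=2\sqrt u\,t+at^2$ for $a<\infty$, and $\Pi_\infty(t)=t^2$. Note that $\Theta_a(t)$ is a function of $\Pi_a(t)$. We also monitor the contribution of small sets through
\begin{equation}\label{3.2}
\Sigma_N=\frac1{b_N}\max\Big\{\sum_{x\in S}L_x^p;\ S\subseteq\Lambda_N,\ |S|\le N^{9/4}\Big\}.
\end{equation}
Let $\cV=\{V_1,V_2,\dots\}$ be any countable dense subset of the unit ball of $C(B)$. Convergence {\it on $\cV$} means convergence of the integrals of each $V_i$. In lattice sums, $V_i$ stands for $V_i(\cdot/N)1_{B_N}$.

\begin{proposition}\label{p3.1}
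Let $t\ge0$, and let $\cA_N$ be events depending on the field $L$, with $\limsup_Ns_N^{-1}\log\IP[\cA_N]\ge-t$. Then there are $\varphi\in\dot H^1$ and a measure $\nu$ with
\begin{equation}\label{3.3}
\cD(\varphi)+\Phi(\nu)\le t,
\end{equation}
a subsequence, and for each $N$ in it a realization of $L$ in $\cA_N$, along which
\begin{equation}\label{3.4}
\pi_N\to\Pi_a(\varphi)\,dz\quad\mbox{and}\quad\mu_N\to\alpha\,\Theta_a(\varphi)\,dz+\beta\,\nu\quad\mbox{on }\cV.
\end{equation}
If $\cD(\varphi)=t$, then $\nu=0$, and if moreover $p\ge p_*$, then $\Sigma_N\to0$.
\end{proposition}

\begin{proof}
We pass to subsequences without further mention, and constants may depend on $t$. If $a<\infty$ and $p<p_*$, we replace $(p,F_\infty)$ by $(p_*,0)$. This preserves (\ref{0.5}), and also (\ref{0.6}) with a possibly different $\beta$, because $s_N^{p_*}=a_N^{2p_*-1}w_N$. The measure $\nu$ constructed below is then $0$. So we may assume that $p\ge p_*$ whenever $a<\infty$. When $a=0$, we put $M_N=\log^4(1/a_N)$.

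\medskip\n{\it Step 1: choice of the realizations.} Let $\cT$ be the compact set of $\xi\in\IR^{\Lambda_N}$ such that
\begin{equation}\label{3.5}
\frac1{N^d}\sum_{x\in\Lambda_N}e^{c\xi_x^2}+\sum_{i\ge1}2^{-i}\bigg(\frac{|\langle V_i,\xi\rangle|+|\langle V_i,\xi^2-\frac12g(0,0)\rangle|}{N^{(d+2)/2}}+\frac{\langle V_i\xi,G(V_i\xi)\rangle}{N^{d+1}}\bigg)\le C.
\end{equation}
The sums of $g$ and of $g^2$ over $\Lambda_N\times\Lambda_N$ are $O(N^{d+2})$ and $O(N^{d+1})$, respectively. So for small $c$, the left side of (\ref{3.5}) has bounded mean under the Gaussian law. We choose $C$ so that $\IP[\xi\in\cT]\ge\frac12$.

Take $t_N\to t$, $t_N\ge0$, with $\IP[\cA_N]\ge4e^{-t_Ns_N}$. Consider the event that, on $\Lambda_N$,
\begin{equation}\label{3.6}
L+\xi'^2=(\sqrt u+\xi+f_N)^2\ \mbox{ for some }\xi,\xi'\in\cT\mbox{ and }f_N\in\cH\mbox{ with }\cE(f_N)\le t_Ns_N .
\end{equation}
This event depends on $L$ only. Suppose it fails and the independent field in (\ref{1.6}) lies in $\cT$. Then the left side of (\ref{1.6}) is not of the form on the right side of (\ref{3.6}). By (\ref{1.6}) and (\ref{1.7}), (\ref{3.6}) therefore fails with probability at most $2e^{-t_Ns_N}$.

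When $a<\infty$, we also apply Proposition \ref{p2.1} with $A=t+1$ and $V\in\cV$. For $\Psi$ we take the coordinates of $F^M$ divided by $CM^p$. Here $M=M_N$ if $a=0$, while $M$ and $n$ range over the positive integers if $a>0$. This gives a countable list of estimates. By Markov's inequality, each sum exceeds $e$ times its bound with probability at most $e^{-(t+1)s_N}$, once $N$ is large. At stage $N$ we impose the first $i_N$ estimates, where $i_N\le s_N$ tends to infinity slowly enough. This removes probability at most $e^{-t_Ns_N}$ for large $N$.

We can thus choose realizations in $\cA_N$ that satisfy (\ref{3.6}) and, for large $N$, each estimate of the list. The rest of the proof is deterministic.

\medskip\n{\it Step 2: the macroscopic part.} Set $\varphi_N(z)=f_N(\lfloor Nz\rfloor)/a_N$. By (\ref{1.2}) and (\ref{3.6}), $\varphi_N$ is bounded in $L^{2p_*}(\IR^d)$, and its difference quotients at mesh $1/N$ are bounded in $L^2(\IR^d)$. By the Kolmogorov--Riesz criterion, we may assume that $\varphi_N\to\varphi\in\dot H^1$ in $L^q_{\rm loc}$ for all $q<2p_*$, and that the difference quotients converge weakly to $\nabla\varphi$.

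Choose $\psi_j\in C_c^\infty$ tending to $\varphi$ in $\dot H^1$, and put
\[
\wt f_N=a_N\psi_{j(N)}(\cdot/N),\qquad r_N=f_N-\wt f_N,
\]
where $j(N)\to\infty$ slowly. If the growth is slow enough, then $\wt f_N(\lfloor N\cdot\rfloor)/a_N\to\varphi$ in $L^{2p_*}$, the difference quotients converge strongly in $L^2$, and
\begin{equation}\label{3.7}
\|\wt f_N\|_\infty\le a_N\log N,\qquad\mbox{and }\ \|\wt f_N\|_\infty\le1\ \mbox{ if }a=0 .
\end{equation}
Expanding $\cE(f_N-\wt f_N)$, we find
\begin{equation}\label{3.8}
\cE(r_N)\le(t-\cD(\varphi)+o(1))s_N,\qquad\sum_{|x|\le\lambda N}r_N(x)^2=o(a_N^2N^d)\ \mbox{ for each }\lambda.
\end{equation}

By (\ref{3.6}),
\[
L-u=2\sqrt uf_N+f_N^2+2\sqrt u\,\xi+2\xi f_N+(\xi^2-\xi'^2).
\]
Test this against $V_i$. By (\ref{3.5}) and (\ref{1.2}), the last three terms contribute $O(N^{(d+2)/2}+\sqrt{s_NN^{d+1}})$. This is $o(a_NN^d)$, because $a_NN^d=\sqrt{s_NN^{d+2}}$. The first convergence in (\ref{3.4}) follows.

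\medskip
In Steps 3 and 4 we show that
\begin{equation}\label{3.9}
\mu_N-\frac1{b_N}\sum_{x\in B_N}F_\infty(\tau_xr_N^2)\,\delta_{x/N}\ \longrightarrow\ \alpha\,\Theta_a(\varphi)\,dz\quad\mbox{on }\cV.
\end{equation}
Write $\varrho_x=|\tau_xr_N|$ and $\wt\varrho_x=|\tau_x\wt f_N|$. Sums over $x$ run over $B_N$.

\medskip\n{\it Step 3: proof of (\ref{3.9}) when $a<\infty$.} Let
\[
Z_x=1+\sqrt u+|\tau_x\xi|+|\tau_x\xi'|+\wt\varrho_x .
\]
By (\ref{3.6}), the coordinates of $\sqrt{\tau_xL}$ are within $Z_x$ of the absolute values of those of $\tau_xr_N$. Let $M$ be large.

If $|\tau_xL|>M$, we apply (\ref{1.10}). In this case $\varrho_x+Z_x>\sqrt M$, so either $Z_x>M^{1/4}$ or $Z_x\le2M^{-1/4}\varrho_x$. If $|\tau_xL|\le M$, then $\varrho_x\le\sqrt M+Z_x$, so either $\varrho_x\le2\sqrt M$, or $\varrho_x\le2Z_x$ and $Z_x>\sqrt M$. Altogether,
\begin{equation}\label{3.10}
\begin{split}
\sum_x\big|(F-F^M)(\tau_xL)-F_\infty(\tau_xr_N^2)\big|\le{}&(\ve+C_\ve M^{-p/2})\sum_x\varrho_x^{2p}+CM^{p-1}\sum_x\varrho_x^2\\
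&+C_\ve\sum_xZ_x^{2p}1\{Z_x>M^{1/4}\}.
\end{split}
\end{equation}
The first sum on the right is $O(s_N^p)=O(b_N)$ by (\ref{1.2}). The second is $o(a_N^2N^d)$ by (\ref{3.8}). By (\ref{3.5}), the third is at most
\begin{equation}\label{3.11}
CN^de^{-c\sqrt M}+C\sum_x\wt\varrho_x^{\,2p}1\{\wt\varrho_x>cM^{1/4}\}.
\end{equation}

Suppose $a=0$, and take $M=M_N$. The sum in (\ref{3.11}) is empty by (\ref{3.7}), while $e^{-c\sqrt{M_N}}=o(a_N)$ and $M_N^{p-1}a_N\to0$. So the left side of (\ref{3.10}) is $o(b_N)$. Moreover, Step 1, (\ref{2.1}) and (\ref{1.4}) give, for $V\in\cV$,
\[
\sum_xV_x\big(F^{M_N}(\tau_xL)-\theta(u)\big)=(\theta'(u)+o(1))\sum_xV_x(L_x-u)+o(w_N).
\]
Now (\ref{3.9}) follows from the convergence of $\pi_N$.

Suppose $a>0$. Divided by $b_N$, (\ref{3.11}) vanishes when $N\to\infty$ and then $M\to\infty$. For $p=p_*$ this follows from the $L^{2p_*}$-convergence of $\wt f_N(\lfloor N\cdot\rfloor)/a_N$. For $p>p_*$ it follows from (\ref{3.7}) and (\ref{1.11}). The same is therefore true of the left side of (\ref{3.10}), and it remains to treat $F^M$.

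If $p>p_*$, then $\alpha=0$ and $F^M-\theta(u)$ contributes $O(N^d)=o(b_N)$, which proves (\ref{3.9}). If $p=p_*$, let $h=(\sqrt u+a\varphi)^2$, and let $\ov h^{\,n}$ be obtained by averaging $h$ over the boxes of $\cP_{n^2}$. By Step 2, the positive measures $N^{-d}\sum_xL_x\delta_{x/N}$ converge weakly to $h\,dz$. So the block averages of $L$ converge to those of $h$. By Step 1 and (\ref{2.2}),
\[
\limsup_N\Big|N^{-d}\sum_xV_xF^M(\tau_xL)-\int_BV\,\theta^M(\ov h^{\,n})\,dz\Big|\le CM^p/n .
\]
Let $n\to\infty$, using that $\theta^M$ is Lipschitz and $\ov h^{\,n}\to h$ in $L^1(B)$. Then let $M\to\infty$, using (\ref{1.4}), $h\in L^{p_*}(B)$ and dominated convergence. The limit is $\int_BV\theta(h)\,dz$. Since $N^d/b_N\to\alpha/a$, this proves (\ref{3.9}).

\medskip\n{\it Step 4: proof of (\ref{3.9}) when $a=\infty$.} Here $N^d=o(b_N)$, so the centering in (\ref{0.7}) is negligible. We have $\sum_x(\varrho_x^{2p}+\wt\varrho_x^{\,2p})=O(b_N)$, by (\ref{1.2}) and, if $p<p_*$, H\"older's inequality. By (\ref{3.5}), (\ref{3.6}) and (\ref{1.10}),
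\[
\sum_x|F(\tau_xL)-F_\infty(\tau_xf_N^2)|=o(b_N).
\]
Apply Lemma \ref{l1.1} to $F_\infty$, taking for $\ell'$ the larger in norm of $\tau_xr_N^2$ and $\tau_x\wt f_N^2$. This gives
\[
|F_\infty(\tau_xf_N^2)-F_\infty(\tau_x\wt f_N^2)-F_\infty(\tau_xr_N^2)|\le\ve(\varrho_x^{2p}+\wt\varrho_x^{\,2p})+C_\ve\min(\varrho_x,\wt\varrho_x)^{2p}.
\]
If $p>p_*$, then $\sum_x\wt\varrho_x^{\,2p}=o(b_N)$ by (\ref{3.7}) and (\ref{1.11}). As $\alpha=0$, (\ref{3.9}) follows.

If $p\le p_*$, the rescaled functions $(\wt\varrho/a_N)^{2p}$ are uniformly integrable, while $\varrho/a_N\to0$ in measure. So $\sum_x\min(\varrho_x,\wt\varrho_x)^{2p}=o(w_N)$. By $L^{2p_*}$-convergence and continuity of translations,
\[
\frac1{w_N}\sum_xF_\infty(\tau_x\wt f_N^2)\,\delta_{x/N}\longrightarrow\Theta_\infty(\varphi)\,dz,
\]
and (\ref{3.9}) follows again.

\medskip\n{\it Step 5: the atoms.} If $p<p_*$, then $a=\infty$ and $\sum_x\varrho_x^{2p}=o(w_N)$ by Step 2. So (\ref{3.3}) and (\ref{3.4}) hold with $\nu=0$. Assume from now on that $p\ge p_*$. Consider the measures
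\[
\frac1{s_N^p}\sum_{x\in B_N}F_\infty(\tau_xr_N^2)\delta_{\frac xN},\qquad\frac1{s_N^p}\sum_{x\in\IZ^d}|r_N(x)|^{2p}\delta_{\frac xN},\qquad\frac1{2ds_N}\sum_{x\in\IZ^d}\sum_{i=1}^d\big(r_N(x+e_i)-r_N(x)\big)^2\delta_{\frac xN}.
\]
They have bounded variation, so we may assume that they converge vaguely, to $\nu$, $\lambda$ and $\sigma$ respectively. We have $|\nu|\le C\lambda$ and $\sigma(\IR^d)\le t-\cD(\varphi)$. By (\ref{3.9}), the second convergence in (\ref{3.4}) holds.

For $\chi\in C_c^1(\IR^d)$ with $0\le\chi\le1$, set $q_N=\chi(\cdot/N)r_N/\sqrt{s_N}$. By the second part of (\ref{3.8}), the terms involving $\nabla\chi$ are negligible in $\cE(q_N)$. With Lemma \ref{l1.1} for $F_\infty$, we get
\begin{equation}\label{3.12}
\cE(q_N)\to\int\chi^2d\sigma,\qquad\sum_{x\in B_N}F_\infty(\tau_xq_N^2)\to\int\chi^{2p}d\nu.
\end{equation}
By (\ref{1.2}), $\int\chi^{2p}d\lambda\le C(\int\chi^2d\sigma)^p$. Hence $\lambda(E)\le C\sigma(E)^p$ for all Borel sets $E$. The complement of the atoms of $\sigma$ can be partitioned into sets of arbitrarily small $\sigma$-measure. Since $p>1$, it is $\lambda$-negligible. So $\nu$ is purely atomic.

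Now let $z\in B$, and let $\chi$ equal $1$ at $z$ and be supported in a small ball around $z$. By (\ref{1.12}), a translate of $q_N$ is a competitor in (\ref{0.9}). So (\ref{3.12}) gives $\kappa(z,\int\chi^{2p}d\nu)\le\int\chi^2d\sigma$. Shrink the ball. As $\kappa(z,\cdot)$ is lower semi-continuous, we obtain $\kappa(z,\nu(\{z\}))\le\sigma(\{z\})$. Summing over $z$ proves (\ref{3.3}).

\medskip
Finally, suppose that $\cD(\varphi)=t$. Then $\Phi(\nu)=0$, so $\nu=0$. By (\ref{3.8}) and (\ref{1.2}), $\sum_x|r_N(x)|^{2p}=o(s_N^p)$. By (\ref{3.5})--(\ref{3.7}),
\[
\sqrt{L_x}\le C(1+a_N)\log N+|r_N(x)|\quad\mbox{on }\Lambda_N.
\]
Also $N^{9/4}((1+a_N)\log N)^{2p}=o(w_N)$; for $a<\infty$ this uses $w_N=\sqrt{s_NN^{d+2}}\ge N^{5/2}$. Hence $\Sigma_N\to0$.
\end{proof}

\section{Large deviations for the nonlinear profiles}

We prove the lower bound first, then the upper bound. We begin with two lemmas on inserting a confined trajectory.

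By an {\it extra trajectory at $x$} we mean an independent sample of the intensity measure of the interlacement, conditioned to visit $x$. From its first visit to $x$ on, it has law $P_x$. Its past is an independent walk conditioned not to return to $x$. We write its occupation field as $\ell=\ell'+\ell''$, where $\ell'$ is accumulated during the first $T$ units of time after the first visit to $x$, for a given $T>0$.

A walk from $y$ visits $x'$ with probability at most $Cg(y,x')$, and it then spends an exponential time there. So, given the piece that defines $\ell'$, with probability at least $\frac12$ we have
\begin{equation}\label{4.1}
\sum_{x'\in\Lambda_N}\big(1\{\ell''_{x'}>0\}+\ell''_{x'}+(\ell''_{x'})^p\big)\le CN^2 .
\end{equation}

\begin{lemma}\label{l4.1}
Fix $n$. Let $\ell^1,\dots,\ell^n$ be the fields of independent extra trajectories, at sites that may depend on $N$. For any measurable sets $\cA_N$ of fields,
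\[
\liminf_Ns_N^{-1}\log\IP[L\in\cA_N]\ge\liminf_Ns_N^{-1}\log\IP[L+\ell^1+\dots+\ell^n\in\cA_N].
\]
\end{lemma}

\begin{proof}
The number ${\cal N}$ of trajectories visiting a given site is Poisson with mean $u/g(0,0)$. Adding an extra trajectory at this site multiplies the law of the cloud by ${\cal N}/\IE{\cal N}$. By H\"older's inequality, $\IP[L+\ell^1\in\cA]\le C_\ve\IP[L\in\cA]^{1-\ve}$ for all $\cA$ and $\ve\in(0,1)$. Apply this successively, conditioning on the other extra trajectories and using Jensen's inequality. Then let $\ve\to0$.
\end{proof}

Let $D$ be a finite box of $\IZ^d$, and let $f$ be positive on $D$ and zero elsewhere. Put $T=\sum_xf(x)^2$, and $W_0=-\Delta f/f$ on $D$. The chain on $D$ with jump rates $f(y)/(2df(x))$, $y\sim x$, is reversible for $f^2/T$. Let $\gamma$ be its spectral gap.

\begin{lemma}\label{l4.2}
Given functions $W_1,\dots,W_n$ on $D$, put $\eta=2\sqrt{(n+1)T/\gamma}$. There is $x\in D$ such that, with $P_x$-probability at least
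\begin{equation}\label{4.2}
\frac{\min_Df}{2\max_Df}\,\exp\{-\cE(f)-\eta\|W_0\|_\infty\},
\end{equation}
the walk stays in $D$ up to time $T$, and its occupation field $\ell'$ at that time satisfies $|\langle W_j,\ell'-f^2\rangle|\le\eta\|W_j\|_\infty$ for $0\le j\le n$.
\end{lemma}

\begin{proof}
For the stationary chain, $\langle W_j,\ell'\rangle$ has mean $\langle W_j,f^2\rangle$ and variance at most $2T\|W_j\|^2_\infty/\gamma$. By Chebyshev's inequality, the $n+1$ bounds hold with probability at least $\frac12$. This remains true for some starting point $x$. On paths staying in $D$ up to time $T$, the density of $P_x$ with respect to the law of the chain is $f(x)f(X_T)^{-1}e^{-\langle W_0,\ell'\rangle}$. Since $\langle W_0,f^2\rangle=\cE(f)$, the claim follows.
\end{proof}

\begin{proposition}\label{p4.3}
For $\varphi\in\dot H^1$ and any neighborhood $O$ of $\Pi_a(\varphi)\,dz$,
\[
\liminf_Ns_N^{-1}\log\IP[\pi_N\in O]\ge-\cD(\varphi).
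\]
\end{proposition}

\begin{proof}
For $0<a<\infty$, this is the lower bound of Theorem 5.8 in \cite{LS}, since $I((\sqrt u+a\varphi)^2)\le a^2\cD(\varphi)$ and $s_N\sim a^2N^{d-2}$.

For $a=0$, apply (\ref{1.5}) to $a_NN^{-2}V(\cdot/N)1_{B_N}$, with $V\in C(B)$. The term $j=0$ is removed by the centering, and the terms $j\ge2$ add up to $O(a_Ns_N)$. Hence
\[
s_N^{-1}\log\IE\big[e^{s_N\langle\pi_N,V\rangle}\big]\to u\int_B\int_BV(z)\hat g(z-z')V(z')\,dz\,dz'=\sup_{\psi\in\dot H^1}\Big\{2\sqrt u\int_BV\psi\,dz-\cD(\psi)\Big\}.
\]
The limit is a finite quadratic form. The G\"artner--Ellis theorem (Theorem 2.3.6 of \cite{DZ}), applied to finitely many test functions, gives the claim.

Let $a=\infty$. Replacing $\varphi$ by $|\varphi|$ and approximating, we may assume that $0\le\varphi\in C_c^\infty((-\lambda,\lambda)^d)$ for an integer $\lambda$. Let $\psi(z)=\prod_i\cos(\pi z_i/2\lambda)$ on this cube, and $\psi=0$ outside. Then $\psi(\cdot/N)$ is the principal Dirichlet eigenfunction of $D=B(0,\lambda N-1)$. For small $\delta>0$, take
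\[
f=a_N(\varphi+\delta\psi)(\cdot/N).
\]
In the following bounds, constants depend on $\varphi,\lambda,\delta$. We have $T\asymp a_N^2N^d$, $\|W_0\|_\infty\le CN^{-2}$ and $\min_Df\ge cN^{-d}\max_Df$. Since $f\asymp a_N\psi(\cdot/N)$, the gap $\gamma$ is comparable to the difference of the first two Dirichlet eigenvalues of $D$. So $\gamma\ge cN^{-2}$.

Apply Lemma \ref{l4.2} to finitely many test functions defining a neighborhood contained in $O$. We have $\eta=O(a_NN^{(d+2)/2})=o(w_N')$ and $\eta\|W_0\|_\infty=O(\sqrt{s_N})$. So (\ref{4.2}) equals $\exp\{-s_N(\cD(\varphi+\delta\psi)+o(1))\}$.

Insert an extra trajectory at the site given by the lemma, and require that it satisfies the conclusion of the lemma and (\ref{4.1}). Independently, $\sum_{x\in B_N}L_x\le CN^d=o(w_N')$ with probability at least $\frac12$. On these events, the linear profile of $L+\ell$ lies in $O$ for small $\delta$ and large $N$. Apply Lemma \ref{l4.1} and let $\delta\to0$.
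\end{proof}

\begin{theorem}[Lower bound]\label{t4.4}
For every $\mu$ and every neighborhood $O$ of $\mu$,
\[
\liminf_Ns_N^{-1}\log\IP[\mu_N\in O]\ge-J(\mu).
\]
\end{theorem}

\begin{proof}
Let $\mu=\alpha\Theta_a(\varphi)dz+\beta\nu$ with $\cD(\varphi)+\Phi(\nu)<\infty$. We may assume that $O$ is defined by finitely many test functions, which we include in $\cV$.

We first produce the macroscopic part. Let $t\le\cD(\varphi)$ be the infimum of $\cD(\varphi')$ over all $\varphi'$ with $\Pi_a(\varphi')=\Pi_a(\varphi)$ a.e.\ on $B$. By Proposition \ref{p4.3} and a diagonal argument, there are events $\cA_N$ with $\liminf_Ns_N^{-1}\log\IP[\cA_N]\ge-t$, on which $\langle\pi_N,V\rangle$ converges uniformly to $\int_BV\,\Pi_a(\varphi)dz$ for each $V\in\cV$.

For $\delta>0$, let $\cA_N^\delta\subseteq\cA_N$ be the event where, in addition, $\mu_N$ is within $\delta$ of $\alpha\Theta_a(\varphi)dz$ on the test functions of $O$, and $\Sigma_N\le\delta$ if $p\ge p_*$. We claim that
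\[
\limsup_Ns_N^{-1}\log\IP[\cA_N\setminus\cA_N^\delta]<-t.
\]
Otherwise, apply Proposition \ref{p3.1} to these events. It yields $\varphi'$ with $\cD(\varphi')\le t$ and $\Pi_a(\varphi')=\Pi_a(\varphi)$ on $B$. Then $\cD(\varphi')=t$ and $\Theta_a(\varphi')=\Theta_a(\varphi)$ on $B$. The last assertion of that proposition puts the chosen realizations in $\cA_N^\delta$ for large $N$, a contradiction. Thus
\begin{equation}\label{4.3}
\liminf_Ns_N^{-1}\log\IP[\cA^\delta_N]\ge-\cD(\varphi).
\end{equation}
This finishes the proof if $\beta\nu=0$.

Otherwise $p\ge p_*$, and we add the atoms. Keeping finitely many atoms $z_1,\dots,z_n$ of $\nu$ and using (\ref{0.9}), we find finitely supported $f_1,\dots,f_n$ such that
\[
\nu'=\sum_i\Big(\sum_{x\in T_{z_i}}F_\infty(\tau_xf_i^2)\Big)\delta_{z_i}
\]
is as close to $\nu$ in total variation as we wish, and $\sum_i\cE(f_i)$ exceeds $\Phi(\nu)$ by as little as we wish. Replacing $f_i$ by $|f_i|$ and adding a small constant on a box $D_i$ containing its support, we may assume that $f_i$ is positive exactly on $D_i$.

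Apply Lemma \ref{l4.2} to $\sqrt{s_N}f_i(\cdot-x_N(z_i))$, with the indicators of the sites as test functions. Here $\gamma$ and $\|W_0\|_\infty$ do not depend on $N$, and $\eta=O(\sqrt{s_N})$. Insert $n$ extra trajectories at the resulting sites. With probability at least $\exp\{-s_N(\sum_i\cE(f_i)+o(1))\}$, their total field is $\ell'+\ell''$, where $\ell''$ satisfies (\ref{4.1}), and $\ell'$ is supported on the boxes $x_N(z_i)+D_i$ and satisfies
\[
\ell'=s_N\sum_if_i^2(\cdot-x_N(z_i))+O(\sqrt{s_N})
\]
there. By (\ref{1.12}) and homogeneity, $b_N^{-1}\sum_{x\in B_N}F_\infty(\tau_x\ell')\delta_{x/N}\to\beta\nu'$, uniformly on this event.

Only $O(N^2)$ sites $x\in B_N$ have $\tau_x(\ell'+\ell'')\neq0$. At these sites use (\ref{1.10}) and $|F(\tau_xL)|\le C(1+|\tau_xL|^p)$. On $\cA_N^\delta$ we obtain
\[
\frac1{b_N}\sum_{x\in B_N}\big|F(\tau_x(L+\ell'+\ell''))-F(\tau_xL)-F_\infty(\tau_x\ell')\big|\le C\ve+C_\ve(\delta+N^2/b_N),
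\]
where the constants depend on the $f_i$ but not on $\delta$. Choose $\ve$ and then $\delta$ small. For large $N$, the profile of $L+\ell'+\ell''$ then lies in $O$. By independence, (\ref{4.3}) and Lemma \ref{l4.1}, the lower limit in the statement is at least $-\cD(\varphi)-\sum_i\cE(f_i)$. Optimizing over the $f_i$, $\varphi$ and $\nu$ proves the theorem.
\end{proof}

\begin{theorem}[Upper bound]\label{t4.5}
The level sets of $J$ are compact, and for every closed set ${\cal C}$,
\[
\limsup_Ns_N^{-1}\log\IP[\mu_N\in{\cal C}]\le-\inf_{\cal C}J.
\]
\end{theorem}

\begin{proof}
Let $t\ge0$. If $\alpha>0$, then $a=0$ or $p\le p_*$, by (\ref{1.11}). So Sobolev's inequality bounds $\alpha\int_B|\Theta_a(\varphi)|dz$ in terms of $\cD(\varphi)$. The total variation of $\nu$ is at most $C\Phi(\nu)^p$. Hence $\{J\le t\}$ is bounded in total variation.

Let $\mu$ be in its closure. By Theorem \ref{t4.4}, every open neighborhood of $\mu$ has probability at least $e^{-s_N(t+o(1))}$. A diagonal argument gives events with this lower bound on which $\mu_N\to\mu$ on $\cV$. Proposition \ref{p3.1} then shows that $J(\mu)\le t$. So $\{J\le t\}$ is closed, and it is compact by the Banach--Alaoglu theorem.

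Now let $0\le t<\inf_{\cal C}J$. By compactness, there is a neighborhood $O$ of $0$, defined by finitely many test functions, such that $\{J\le t\}+O$ does not meet ${\cal C}$. Include these test functions in $\cV$. If $\limsup_Ns_N^{-1}\log\IP[\mu_N\in{\cal C}]\ge-t$, Proposition \ref{p3.1} gives realizations for which $\mu_N$ lies both in ${\cal C}$ and in $\{J\le t\}+O$. This is impossible.
\end{proof}

Together, Theorems \ref{t4.4} and \ref{t4.5} give the main result.

\begin{theorem}[The large deviation principle]\label{t4.6}
Let $d\ge3$, $u>0$ and $p>0$. Let $F$ be a locally bounded Borel function satisfying (\ref{0.5}), and let $s_N\to\infty$ and $b_N$ satisfy (\ref{0.6}). Then the laws of $\mu_N$, on the space of $\IR^m$-valued measures on $B$ with the weak topology, satisfy a large deviation principle at speed $s_N$ with the good rate function $J$ of (\ref{0.10}).
\end{theorem}

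\section{An application}

We now take $K=\{0\}$ and $F(\ell)=\ell_0^p$, and write $S_N=\sum_{x\in B_N}L_x^p$. By (\ref{1.3}), $\theta_p$ is an increasing bijection of $[0,\infty)$ with positive derivative, and $\theta_p'\ge c$ if $p\ge1$. By the law of large numbers and uniform integrability, $\theta_p(v)\sim v^p$ as $v\to\infty$.

For $p\ge p_*$ and all $z\in B$, we have $\kappa(z,y)=\kappa_py^{1/p}$ if $y\ge0$, and $\kappa(z,y)=\infty$ if $y<0$. Indeed, the sum over $T_z$ in (\ref{0.9}) is at most the sum over $\IZ^d$, with equality for a suitable translate of $f$. Taking $s_N=N^{d-2}$ and $b_N=N^d$, we obtain the following case of Theorem \ref{t4.6}.

\begin{theorem}[The critical profile]\label{t5.1}
For $p=p_*$, the laws of $N^{-d}\sum_{x\in B_N}L_x^p\delta_{x/N}$ on the positive measures on $B$ satisfy a large deviation principle at speed $N^{d-2}$ with the good rate function $J_*$ of (\ref{0.4}).
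\end{theorem}

For $y>0$, let ${\cal M}(y)$ be the set of minimizers of $J_*$ under the constraint $\mu(B)\ge\theta_p(u)|B|+y$, and let ${\cal J}(y)$ be the minimum.

\begin{theorem}[Condensation]\label{t5.2}
Let $p=p_*$. For $y>0$,
\begin{equation}\label{5.1}
\lim_NN^{2-d}\log\IP\big[S_N\ge(\theta_p(u)|B|+y)N^d\big]=-{\cal J}(y).
\end{equation}
Given this event, the profile of Theorem \ref{t5.1} lies in any fixed neighborhood of ${\cal M}(y)$ with probability tending to $1$. For small $y$, the elements of ${\cal M}(y)$ are absolutely continuous. For large $y$, each has exactly one atom, and its mass is $(1-o(1))y$ as $y\to\infty$.
\end{theorem}

\begin{proof}
Adding a small atom makes the constraint strict at an arbitrarily small cost. So (\ref{5.1}) and the concentration on ${\cal M}(y)$ follow from Theorem \ref{t5.1}.

Merging two atoms strictly lowers $J_*$. A minimizer therefore has the form $\theta_p((\sqrt u+\varphi)^2)dz+y'\delta_z$. Comparing with $\varphi=0$, $y'=y$ gives
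\begin{equation}\label{5.2}
{\cal J}(y)=\cD(\varphi)+\kappa_py'^{1/p}\le\kappa_py^{1/p},\qquad 0\le y'\le y .
\end{equation}

Let $y\le1$ and suppose $y'>0$. Fix $0\le\psi\in C_c^\infty$ equal to $1$ on $B$. Remove the atom, and replace $\varphi$ by $|\varphi|+Cy'\psi$. Since $\theta_p'\ge c$, the constraint still holds if $C$ is large enough. The Dirichlet integral grows by at most $C'y'$. For small $y$ this is less than $\kappa_py'^{1/p}$, a contradiction.

For large $y$ we use the sharp Sobolev inequality on $\IR^d$ \cite{T}:
\[
\cD(\varphi)\ge\hat\kappa\,\|\varphi\|^2_{L^{2p_*}},\qquad\hat\kappa=\frac{\pi(d-2)}2\Big(\frac{\Gamma(d/2)}{\Gamma(d)}\Big)^{2/d}.
\]
We check that $\hat\kappa>\kappa_{p_*}$; see \cite{HJ} for more on the critical lattice constant. Approximating $g(0,\cdot)/g(0,0)$ in (\ref{0.3}) gives
\[
\kappa_{p_*}\le\frac1{g(0,0)}\le\frac{2d}{2d+1}.
\]
For $d=3$, $\hat\kappa=\frac\pi2(\sqrt\pi/4)^{2/3}>0.9>\frac67$. For $d\ge4$, the bound $(\log\Gamma)'\le\log$ and concavity give $\Gamma(d)/\Gamma(d/2)\le(3d/4)^{d/2}$. So $\hat\kappa\ge2\pi(d-2)/(3d)>1$.

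Now let $y\to\infty$ along a sequence for which $y'/y\to\lambda\in[0,1]$. Since $\theta_p(v)\sim v^p$, the constraint forces $\|\varphi\|^{2p}_{L^{2p}}\ge(1-\lambda-o(1))y$. Dividing (\ref{5.2}) by $y^{1/p}$ gives
\[
\hat\kappa(1-\lambda)^{1/p}+\kappa_p\lambda^{1/p}\le\kappa_p.
\]
As $\hat\kappa>\kappa_p$ and $(1-\lambda)^{1/p}+\lambda^{1/p}\ge1$, we must have $\lambda=1$.
\end{proof}

We close with further tails of $S_N$. Set $\sigma^2=2u\,\theta_p'(u)^2\int_B\int_B\hat g(z-z')\,dz\,dz'$. The minimum of $\cD(\varphi)$ under the constraint $\int_B\Theta_0(\varphi)dz=x$ is $x^2/(2\sigma^2)$.

\begin{corollary}\label{c5.3}
If $p>p_*$ and $b_N\gg N^{(d+2)/2}$, then
\begin{equation}\label{5.3}
-\log\IP[S_N\ge\IE S_N+b_N]\sim\min_{0\le y\le b_N}\Big\{\frac{(b_N-y)^2}{2\sigma^2N^{d+2}}+\kappa_py^{1/p}\Big\}.
\end{equation}
For every $p>0$ and $N^{(d+2)/2}\ll b_N\ll N^d$,
\begin{equation}\label{5.4}
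-\log\IP[S_N\le\IE S_N-b_N]\sim\frac{b_N^2}{2\sigma^2N^{d+2}},
\end{equation}
and the upper tail has the same asymptotics if $p\le p_*$. For every $p>0$ and $y>0$,
\begin{equation}\label{5.5}
\lim_NN^{2-d}\log\IP[S_N\le yN^d]=-\inf\Big\{\cD(\varphi);\ \int_B\theta_p((\sqrt u+\varphi)^2)\,dz\le y\Big\}.
\end{equation}
\end{corollary}

\begin{proof}
For (\ref{5.3}), take $s_N=\min\{b_N^2/N^{d+2},b_N^{1/p}\}$. Put $\alpha_N=a_NN^d/b_N$ and $\beta_N=s_N^p/b_N$, so that $\max(\alpha_N,\beta_N)=1$. By (\ref{1.11}), every subsequence has a further subsequence along which (\ref{0.6}) holds and $(\alpha_N,\beta_N)\to(\alpha,\beta)$; moreover $a=0$ if $\alpha>0$. By Theorem \ref{t4.6}, the left side of (\ref{5.3}) divided by $s_N$ tends to
\[
\min\{x^2/(2\sigma^2)+\kappa_py^{1/p};\ x,y\ge0,\ \alpha x+\beta y\ge1\}.
\]
The right side divided by $s_N$ is the same minimum with $(\alpha_N,\beta_N)$ in place of $(\alpha,\beta)$. It has the same limit.

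For (\ref{5.4}), take $s_N=b_N^2/N^{d+2}$, so that $a=0$ and $w_N=b_N$. When $p\le p_*$, we have $\beta=0$, and Theorem \ref{t4.6} gives both tails. For general $p$, let $S_N^M=\sum_{x\in B_N}\min(L_x,M)^p$, and take $M=\log^4(1/a_N)$. The bounds (\ref{1.4}) also hold for this truncation. By (\ref{2.1}), with $A$ arbitrary, $(S_N^M-\IE S_N)/b_N$ is exponentially equivalent to $(\theta_p'(u)+o(1))\langle\pi_N,1\rangle$. So it satisfies a large deviation principle with rate $x^2/(2\sigma^2)$. The upper bound on the probability follows from $S_N\ge S_N^M$.

For the lower bound, note that the events $\{S_N^M\le\IE S_N-(1+\delta)b_N\}$ and $\{S_N-S_N^M\le\delta b_N\}$ are both decreasing. The second has probability tending to $1$, by Markov's inequality. The Harris--FKG inequality for Poisson processes (Theorem 20.4 of \cite{LP}) now proves (\ref{5.4}).

For (\ref{5.5}), apply Theorem \ref{t4.6} to $\min(\ell_0,M)^p$ with $M$ fixed. This gives the upper bound with $\theta_p(v)$ replaced by $\IE[\min(L_{0,v},M)^p]$. As $M\to\infty$, the infima increase to the one in (\ref{5.5}). To see this, take a weak and a.e.\ limit of near-minimizers and use monotone convergence.

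Conversely, let $\varphi$ satisfy the constraint, and let $\psi\in C_c^\infty$ equal $1$ on $B$. Replacing $\sqrt u+\varphi$ by $(1-\ve\psi)(\sqrt u+\varphi)$, we may assume, at an arbitrarily small cost, that the integral is less than $y-\delta$ for some $\delta>0$. For large $M$, the decreasing event $\{S_N-S_N^M\le\delta N^d\}$ has probability at least $\frac12$ for all large $N$. The lower bound of Theorem \ref{t4.6} for $\{S_N^M\le(y-\delta)N^d\}$ and the Harris--FKG inequality conclude the proof.
\end{proof}

\begin{remark}\rm
1) Theorem \ref{t4.6} does not assume that $F$ is monotone or continuous. For bounded $F$ at speed $N^{d-2}$, it upgrades the excess asymptotics of \cite{S23}, in a box, to a full large deviation principle, which includes deficits.

\medskip\n
2) The level $u$ is fixed throughout. We do not treat levels tending to $0$ with $N$, nor the profile of a single walk. We also do not determine the values of $y$ at which the minimizers in Theorem \ref{t5.2} acquire an atom.
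\end{remark}

\end{document}
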